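\documentclass{amsart}
\usepackage{amssymb,amsmath,longtable,fullpage,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\PrePer}{\operatorname{PrePer}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fix}{\,{\circlearrowleft}}
\newcommand{\two}{\leftrightarrow}
\newcommand{\nm}[1]{\langle #1\rangle}
\newcommand{\blk}[4]{\hline\multicolumn{4}{l}{$c=#1$;\quad $q=#2$,\ $n=#3$;\quad $#4$}\\*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Preperiodic graphs over quadratic fields, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

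\begin{abstract}
Doyle, Faber, and Krumm proved two theorems about the graphs formed by the
preperiodic points of quadratic polynomials over quadratic fields. (1) At least 46
graphs occur, and a polynomial can have 15 preperiodic points. (2) Seven specified
graphs occur as subgraphs infinitely often over both real and imaginary fields, and
two more occur infinitely often over real fields and never over imaginary ones. We
give short proofs of both theorems that can be checked without a computer. The first
is reduced to a table of square roots. The second is obtained from a few algebraic
identities and one 2-descent, with no use of Faltings' theorem or of modular curves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $K$ be a field of characteristic 0 and $f\in K[z]$ a quadratic polynomial. A point
of $\mathbb P^1(K)$ is \emph{preperiodic} if its orbit under $f$ is finite, and
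$\PrePer(f,K)$ is the set of such points. Discarding $\infty$ and drawing an arrow
from $z$ to $f(z)$ turns this set into a directed graph $G(f,K)$. After an affine
change of variable we may assume that $f$ is $f_c(z)=z^2+c$ with $c\in K$.

Over a number field the graph is finite \cite{northcott}, and Morton and Silverman
\cite{ms} conjectured that its size is bounded in terms of $[K:\Q]$. Building on
\cite{wr,morton,fps}, Poonen \cite{poonen} showed that exactly 12 graphs occur over
$\Q$, provided that no rational cycle has length greater than 3. Doyle, Faber, and
Krumm \cite{dfk} took up the case of quadratic fields, where a computer search led
them to 46 graphs. Doyle and Krumm \cite{dk} later determined which graphs arise from
infinitely many $c$. The purpose of this article is to simplify the proofs of the two
main theorems of \cite{dfk}, numbered 1.2 and 1.3 there.

\subsection{Outline of the paper}
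The facts needed about quadratic points on curves are proved in \S\ref{curves}. They
are applied in \S\ref{families} to the graphs that occur infinitely often. The 46
graphs are treated in \S\ref{count}, using the data in Appendix \ref{data}.

We describe graphs as follows. The \emph{tree} of a periodic vertex $p$ consists of
all vertices, $p$ included, whose orbit first meets a cycle at $p$. The
\emph{signature} of a graph has one bracket for each cycle, listing the sizes of its
trees in cyclic order. In the nine graphs below, named as in \cite{dfk}, every vertex
has 0 or 2 preimages. This property and the signature determine each of them.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\text{8(1,1)a}&[4][4]&\text{8(2)b}&[6,2]&\text{10(2,1,1)b}&[4][2][2,2]\\
\text{8(1,1)b}&[6][2]&\text{8(4)}&[2,2,2,2]&\text{10(3,1,1)}&[2][2][2,2,2]\\
\text{8(2)a}&[4,4]&\text{10(2,1,1)a}&[2][2][4,2]&\text{10(3,2)}&[2,2][2,2,2]
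\end{array}
\]

\subsection{Main results}

\begin{thm}[Doyle--Faber--Krumm]\label{A}
As $K$ ranges over quadratic fields and $f$ over quadratic polynomials in $K[z]$, the
graphs $G(f,K)$ fall into at least $46$ isomorphism classes, and any uniform upper
bound for $\#\PrePer(f,K)$ is at least $15$.
\end{thm}

In \cite{dfk} this is proved by bounding the heights of preperiodic points and
enumerating the candidates by machine. But two graphs can be shown to differ without
computing either one completely. The component of a known cycle is found by extracting
square roots, and the components of cycles of length at most 2 already separate 33
examples. Two formulas for cycles of lengths 3 and 4 separate the other 13.

\begin{thm}[Doyle--Faber--Krumm]\label{B}
Let $\Gamma$ be one of the nine graphs above.
\begin{enumerate}
\item Infinitely many real quadratic fields $K$ contain an element $c$ such that
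$G(f_c,K)$ contains $\Gamma$.
\item The same is true of imaginary quadratic fields, unless $\Gamma$ is
{\rm 10(3,1,1)} or {\rm 10(3,2)}.
\item Neither of these two graphs is contained in $G(f_c,K)$ for any imaginary
quadratic field $K$ and $c\in K$.
\end{enumerate}
\end{thm}

For (1) and (2), the proof in \cite{dfk} treats the graphs one at a time, starting from
the models of \cite{poonen,morton}. It passes to Weierstrass form in two cases, and it
counts points on quadratic twists by means of Faltings' theorem. Here two identities
handle six of the graphs, for both signs of the discriminant, and a congruence replaces
the counting.

Part (3) concerns two curves of genus 2, which are models of $X_1(13)$ and $X_1(18)$.
In \cite{dfk} their quadratic points are deduced from the Mordell--Weil groups of the
modular Jacobians, found by Mazur--Tate, Kubert, and Ogg \cite{mt,kubert,ogg}; see also
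\cite[\S4]{bbdn}. We prove what is needed directly, for both curves at once. Apart from
textbook algebraic number theory, we quote only the general facts about Jacobians
stated in Theorem \ref{jac}.

\begin{rem}
Almost all the values of $c$ in \S\ref{count} are taken from \cite[App.~C]{dfk}; it is
their verification that is new. We do not exclude further long cycles for these values,
since Theorem \ref{A} does not require it. Nor do we revisit the results of \cite{dfk}
that bound the number of occurrences of individual graphs.

The method of descent is that of Cassels \cite{cassels}, in the form given in
\cite{fps}, and such descents are routinely done by machine. For $X_1(13)$, the
factorization over $\Q(i)$ and the reduction modulo 2 may already have been used in
computer formalization work, for which we have no reference; no priority is claimed for
them.
\end{rem}

\section{Quadratic points on algebraic curves}\label{curves}

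\subsection{Fields of definition}

\begin{lem}\label{fields}
Let $R\in\Z[t]$ be nonconstant and without repeated roots, and let $I\subset\R$ be a
nonempty open interval. There are infinitely many quadratic fields of the form
$\Q(\sqrt{R(t_0)})$ with $t_0\in I\cap\Q$.
\end{lem}

\begin{proof}
By Schur's classical variant of Euclid's argument, infinitely many primes $\ell$ divide
some value $R(n)$, $n\in\Z$. Take one that does not divide the resultant of $R$ and
$R'$. Then $\ell\nmid R'(n)$, so after replacing $n$ by $n+\ell$ if necessary we have
$\ord_\ell R(n)=1$. The rationals $t_0$ with $\ord_\ell(t_0-n)\ge2$ are dense in $\R$.
Each has $\ord_\ell R(t_0)=1$, so that $\ell$ ramifies in $\Q(\sqrt{R(t_0)})$.
\end{proof}

\subsection{Two curves of genus 2}
Put
\[
A=x^3+x^2-2x-1,\qquad B=x(x+1),\qquad \tau(x)=\frac AB=x-\frac1x-\frac1{x+1}.
\]
The substitution $\sigma(x)=-1/(x+1)$ has order 3, and it preserves
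$\tau=1+x+\sigma(x)+\sigma^2(x)$. For the rest of this section fix $m\in\{1,2\}$, and let
$C$ be the smooth projective curve with equation
\[
y^2=F(x):=A^2+4mB^2 .
\]
The monic sextic $F$ is positive on $\R$, and we will see that it is irreducible. Since
$F(0)=F(-1)=1$, there are six rational points over $x=0,-1,\infty$. Let $H$ be the sum of
the two points at infinity and $J$ the Jacobian of $C$.

\begin{thm}\label{imag}
If $(x,y)$ is an affine point of $C$ with coordinates in an imaginary quadratic field,
then $x(x+1)(x^2+x+1)=0$.
\end{thm}

The following facts hold for every curve $y^2=F(x)$ with $F\in\Z[x]$ a monic irreducible
sextic.

\begin{thm}\label{jac}
Let $\theta$ be a root of $F$ and $L=\Q(\theta)$. Let $\ell$ be an odd prime not dividing
the discriminant of $F$.
\begin{enumerate}
\item The group $J(\Q)$ is finitely generated, and its torsion subgroup injects into
$J(\F_\ell)$.
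\item Over $\Q$ or $\F_\ell$, the map $D\mapsto[D-H]$ is a bijection from the rational
effective divisors of degree $2$ that are not fibers of $x$ to the nonzero rational
points of $J$.
\item Suppose that $F$ is a product of two conjugate cubics over a quadratic field. Let
$D$ be a divisor over $\Q$ as in {\rm(2)}, and let $U\in\Z[x]$ be a primitive polynomial
whose roots, with multiplicity, are the $x$-coordinates of the affine points of $D$. If
$U(\theta)\in\Q^\times L^{\times2}$, then $[D-H]\in2J(\Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the Mordell--Weil theorem together with \cite[Appendix]{katz}, and (2) follows
from Riemann--Roch. Part (3) is \cite[Prop.~5]{fps}, with the formulas for the map
$x-T$ given at the end of \cite[\S5]{fps}.
\end{proof}

Let $\delta=\sqrt{-m}$ and $k=\Q(\delta)$. Then $F=gg^*$, where $g=A-2\delta B$ and
$g^*=A+2\delta B$. Modulo the prime of $\Z[\delta]$ above 2, $g$ becomes $x^3+x^2+1$, which
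is irreducible over $\F_2$. So a root $\theta$ of $g$ is cubic over $k$. As
$2\delta=\tau(\theta)$, the field $L=\Q(\theta)$ contains $k$ and has degree 6, and $F$ is
irreducible. The roots of $g$ are $\theta_j=\sigma^j(\theta)$ for $j=0,1,2$, so $L/k$ is
cyclic. Moreover,
\[
g(0)=-1,\qquad g(-1)=1,\qquad
g(\delta)=-(\delta^2+1)-\delta(\delta^2+2)\in\{-\sqrt{-1},\,1\}.
\]
Hence $\theta_j$, $\theta_j+1$, and $\theta_j-\delta$ are units. In particular
$g^*(\theta_j)=4\delta B(\theta_j)$ is divisible by no odd prime.

\begin{lem}\label{field}
The ring of integers of $L$ is $\OO=\Z[\delta,\theta]$, and its class number is odd. The
$\theta_j$ are distinct modulo every prime of $\OO$ but one. That prime, $\q$, is totally
ramified over $k$ and divides $13$ or $3$.
\end{lem}

\begin{proof}
The polynomial $A-sB$ is a simplest cubic in the sense of Shanks \cite{shanks}, with
discriminant $(s^2+s+7)^2$. Take $s=2\delta$.

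If $m=1$, the discriminant of $g$ is $\varpi^2$, where $\varpi=3+2\delta$ has norm 13. Here
$g\equiv(x-3)^3\pmod\varpi$, and $g(3)=29-24\delta$ has norm $13\cdot109$. If $m=2$, the
discriminant is $\varpi^4$, where $\varpi=1+\delta$ has norm 3. Here
$g\equiv(x-1)^3\pmod\varpi$, and $g(1)=-1-4\delta$ has norm $3\cdot11$. In both cases a
translate of $g$ is Eisenstein at $\varpi$. Thus $\OO=\Z[\delta,\theta]$ and
$\varpi\OO=\q^3$, and only the class number remains to be considered.

The absolute discriminant of $L$ is $4^3\cdot13^2$ or $8^3\cdot3^4$, so the Minkowski bound
is at most $\frac{6!}{6^6}(4/\pi)^3\sqrt{41472}<7$. The prime above 2 has norm 8. In each of
$\F_3$ and $\F_5$, the elements other than $0,-1$ form a single $\sigma$-orbit. So a prime
of norm 3 or 5 divides some $\theta_j-1$, and hence $g(1)=-1-4\delta$, whose norm is 17 or
33. Then $m=2$ and the prime divides both 3 and $1+\delta$, so it is $\q$. The class group
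is therefore generated by $\q$, whose cube is principal.
\end{proof}

\begin{lem}\label{units}
Let $\alpha\in\Z[\theta]$ be prime to $2$, and suppose that $\alpha\OO$ is the square of an
ideal. Then $\alpha$ or $-\alpha$ is a square in $L$.
\end{lem}

\begin{proof}
By Lemma \ref{field} we have $\alpha=\eta\beta^2$ with $\eta\in\OO^\times$ and
$\beta\in\OO$. Also
\[
\OO/2\OO=\F_2[X,Y]/(X^3+X^2+1,\;Y^2+m)=\F_8[e]/(e^2),
\]
where $\delta$ maps to $m+e$ and the $\theta_j$ map to the three roots $t_j\in\F_8$ of
$X^3+X^2+1$. Define a homomorphism $\lambda:(\OO/2\OO)^\times\to(\F_8,+)$ by
$\lambda(a+be)=b/a$. It kills squares. It also kills $\alpha$, since $\Z[\theta]$ maps into
$\F_8$. Hence $\lambda(\eta)=0$.

By Dirichlet's theorem, $\OO^\times/\OO^{\times2}$ has dimension 3 over $\F_2$. On the units
found above, $\lambda(\theta_j-\delta)=1/(t_j+m)$. If $m=1$, these three values are
$\sigma(t_j)$, that is, the $t_j$ again. They are distinct, nonzero, and have sum 1, so
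they are independent over $\F_2$. Thus $\lambda$ is injective on $\OO^\times/\OO^{\times2}$.
If $m=2$, the three values are distinct, so the kernel has dimension at most 1. It is then
generated by $-1$, which is not a square because a sextic field cannot contain both
$\sqrt{-2}$ and $\sqrt{-1}$. In either case $\pm\eta$ is a square.
\end{proof}

\begin{prop}\label{finite}
The group $J(\Q)$ is finite.
\end{prop}

\begin{proof}
Let $D$ and $U$ be as in Theorem \ref{jac}(3). Since $U$ is primitive of degree at most 2,
while the residue of $\theta$ has degree 3 over $\F_2$, the element $U(\theta)$ is prime to
2. We show that its valuation $v$ at an odd prime $\p$ is even, adapting
\cite[Prop.~3]{fps}.

Extend $v$ to an algebraic closure of $L_\p$, and let $(x_i,y_i)$ be those affine points of
$D$, with multiplicity, for which $v(x_i-\theta)>0$. They form a divisor defined over
$L_\p$, and $y_i\ne0$ because $F$ is irreducible. So $\prod y_i\in L_\p^\times$. Let $I$ be
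the set of $j$ with $\theta_j\equiv\theta\pmod\p$. Both $g^*(x_i)$ and $x_i-\theta_j$, for
$j\notin I$, have valuation 0. Using Gauss's lemma for the second equality, we get
\[
2v\Big(\prod_i y_i\Big)=\sum_{j\in I}\sum_i v(x_i-\theta_j)
=\sum_{j\in I}v(U(\theta_j))=\#I\cdot v(U(\theta)).
\]
The last step is trivial if $\p\ne\q$, as then $\#I=1$. If $\p=\q$, then $\#I=3$ and $v$ is
invariant under $\operatorname{Gal}(L/k)$. In both cases $v(U(\theta))$ is even.

By Lemma \ref{units}, $\pm U(\theta)$ is a square. Theorem \ref{jac} now gives
$J(\Q)=2J(\Q)$, and a finitely generated abelian group with this property is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{imag}]
The roots of $F$ are distinct modulo 5, by Lemma \ref{field} and the sentence preceding it.
We first find the affine points of $C$ over $\F_5$, and those over $\F_{25}$ with
$x\notin\F_5$. For $x\ne0,-1$, the value $F(x)$ is a square exactly when $\tau(x)^2+4m$ is
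one. An element of $\F_{25}$ is a square exactly when its norm is a square in $\F_5$.

{\bf Case 1:} $x\in\{1,2,3\}\subset\F_5$. Then $\tau=2$, and $\tau^2+4m$ is 3 or 2. There is
no point over $\F_5$.

{\bf Case 2:} $x^2+x+1=0$. Then $F(x)=4m-8-3x$. For $m=1$ this has norm 13, a nonsquare
modulo 5. For $m=2$ it equals $(x-1)^2$, already in characteristic 0.

{\bf Case 3:} $x$ is one of the other 18 elements of $\F_{25}\setminus\F_5$. These form six
$\sigma$-orbits. Let $\rho^2=2$. At $x=\pm\rho$, $2\pm\rho$, $\pm2\rho$ the function $\tau$
takes the six distinct values $a\pm2\rho$ with $a=1,2,3$ respectively, so these $x$
represent all the orbits. The norm of $\tau^2+4m=a^2+3+4m\pm4a\rho$ is $2a^2$ if $m=1$ and
$2$ if $m=2$. There is no point.

It follows that every effective divisor of degree 2 over $\F_5$, other than a fiber of $x$,
is the reduction of an effective divisor over $\Q$ supported where $x=\infty$ or
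$x(x+1)(x^2+x+1)=0$. By Proposition \ref{finite}, $J(\Q)$ injects into $J(\F_5)$. So, by
Theorem \ref{jac}(2), these lifts are the only effective divisors of degree 2 over $\Q$ that
are not fibers.

Now let $P=(x,y)$ be as in the statement, with complex conjugate $\bar P$. If $x\notin\Q$,
then $P+\bar P$ is not a fiber. If $x\in\Q$, then $y^2>0$, so $y$ is a nonzero rational
number, and again $P+\bar P=2P$ is not a fiber. Hence $P+\bar P$ is one of the lifts.
\end{proof}

\section{Families of preperiodic graph structures}\label{families}

\subsection{Preliminaries}
The following descriptions of short cycles are well known; see \cite{wr,morton,poonen}.

\begin{prop}\label{cycles}
Let $K$ be a field of characteristic $0$ and $c\in K$.
\begin{enumerate}
\item The fixed points of $f_c$ are $(1\pm\sqrt{1-4c})/2$. If $c\ne-3/4$, its points of
period $2$ are $(-1\pm\sqrt{-3-4c})/2$; otherwise there are none.
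\item The map $z\mapsto x=z+f_c(z)$ is a bijection from the points of period $3$ in $K$ to
the elements $x\in K$ with $x(x+1)(x^2+x+1)\ne0$ and $\tau(x)^2=-7-4c$.
\item The $4$-cycles in $K$ are the sequences
$\frac{a+d}2,\frac{b+ad}2,\frac{a-d}2,\frac{b-ad}2$, where $a,b,d\in K^\times$ satisfy
\begin{equation}\label{four}
ab=-1,\qquad d^2=2b-a^2-4c,\qquad a^2d^2=2a-b^2-4c.
\end{equation}
A $4$-cycle is determined by its sum $s=a+b$, and $s^3+(4c+3)s+4=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $f_c^2(z)-z=(z^2-z+c)(z^2+z+c+1)$. For the other parts we use
$f_c(u)-f_c(v)=(u+v)(u-v)$.

(2) Given a 3-cycle $z_0,z_1,z_2$, put $x=z_0+z_1$ and $d=z_0-z_1$. Then $z_1-z_2=xd$ and
$z_2-z_0=-(x+1)d$. Hence $x\ne0,-1$, and taking ratios of successive differences gives
\[
z_0+z_1=x,\qquad z_1+z_2=-\frac{x+1}x,\qquad z_2+z_0=-\frac1{x+1}.
\]
These equations determine the $z_j$. They yield $d=(x^2+x+1)/(x^2+x)$, which must be
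nonzero, and $4c=2(x-d)-(x+d)^2=-7-\tau(x)^2$. Conversely, for $x$ as in the statement they
define three distinct $z_j$ with the differences above. Then $z_{j+1}-z_j^2$ is independent
of $j$, and it equals $c$.

(3) Given a 4-cycle $z_0,\dots,z_3$, put $a=z_0+z_2$, $b=z_1+z_3$, and $d=z_0-z_2$. The four
equations $f_c(z_j)=z_{j+1}$ are equivalent to the differences and sums of those with
indices $j$ and $j+2$. The differences say that $z_1-z_3=ad$ and $ab=-1$, and the sums are
the other two equations in \eqref{four}. Eliminating $d^2$ gives $a^3+b^3+4cs+4=0$, and
$a^3+b^3=s^3+3s$. Finally, $s$ determines $\{a,b\}$, and $a$ determines $\{z_0,z_2\}$.
\end{proof}

We shall construct each graph $\Gamma$ inside $G(f_c,E)$, where $E=\Q(t)(\sqrt{R(t)})$ with
$R$ as in Lemma \ref{fields}, and $c\in E$ is transcendental over $\Q$. For such $c$ we have
$c\ne1/4,-3/4$. Also 0 is not preperiodic, because its iterates are polynomials in $c$ of
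distinct degrees. Thus every vertex $z$ has a partner $-z\ne z$ with the same image, and at
most one of the two is periodic. So the tree of a periodic point $p$ always contains $p$ and
$-p$. It gains $\pm a$ if $f_c(a)=-p$, and then $\pm w$ if $f_c(w)=a$.

\begin{lem}\label{spec}
Suppose that $G(f_c,E)$ contains the finite graph $\Gamma$ and that $R$ takes a positive
(resp.\ negative) value on $\R$. Then infinitely many real (resp.\ imaginary) quadratic
fields $K$ contain an element $c_0$ such that $G(f_{c_0},K)$ contains $\Gamma$.
\end{lem}

\begin{proof}
Write $c$ and the vertices of $\Gamma$ in the form $\alpha(t)+\beta(t)\sqrt{R(t)}$. For all
but finitely many $t_0\in\Q$, the pairs $(\alpha(t_0),\beta(t_0))$ are defined, and distinct
vertices give distinct pairs. If $R(t_0)$ is not a square, the substitution $t=t_0$
therefore gives a copy of $\Gamma$ over $\Q(\sqrt{R(t_0)})$. Apply Lemma \ref{fields} to an
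interval on which $R$ has the desired sign.
\end{proof}

In \S\S\ref{edwards}--\ref{period4} the polynomial $R$ has a simple zero at $t=1$. It
therefore takes both signs, and Lemma \ref{spec} gives parts (1) and (2) of Theorem \ref{B}
for the graphs in question.

\subsection{Graphs 8(1,1)a, 8(2)a, 10(2,1,1)a, and 10(2,1,1)b}\label{edwards}
Let $\varepsilon=\pm1$ and
\begin{equation}\label{base}
c=p-p^2-\frac{1+\varepsilon}2,\qquad a^2=p^2+\varepsilon.
\end{equation}
If $\varepsilon=-1$, then $p$ and $1-p$ are fixed and $f_c(a)=p-1$. If $\varepsilon=1$, then
$-p$ and $p-1$ form a 2-cycle and $f_c(a)=p$. This gives the signature $[4][2]$ or $[4,2]$.
Now impose the further condition
\begin{equation}\label{second}
b^2=(p-h)^2+\varepsilon,\qquad h\in\{1,\tfrac12\}.
\end{equation}
If $h=1$, then by the symmetry $p\mapsto1-p$ the other tree gains $\pm b$. If $h=\frac12$,
then $4b^2$ equals $1-4c$ for $\varepsilon=1$ and $-3-4c$ for $\varepsilon=-1$, so we gain the
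fixed points or the 2-cycle. Thus
$(\varepsilon,h)=(-1,1),(1,1),(1,\frac12),(-1,\frac12)$ give the four graphs of the heading,
in that order.

To solve \eqref{base} and \eqref{second}, put
\[
a=\tfrac h2(t+y),\qquad b=\tfrac h2(t-y),\qquad p=\tfrac h2(1+ty).
\]
Both conditions become $(t^2-1)(y^2-1)=-4\varepsilon/h^2$, an equation of the shape studied by
Edwards \cite{edwards}. It is solved by $y=\sqrt R/(t^2-1)$, where
\[
R=(t^2-1)(t^2-\kappa),\qquad \kappa=1+4\varepsilon/h^2\in\{-3,5,17,-15\}.
\]
Since $(ty)^2$ has a pole at $t=1$, both $p$ and $c$ are transcendental.

\subsection{Graphs 8(1,1)b and 8(2)b}
Solve \eqref{base} by setting $a+p=-\varepsilon t$ and $a-p=-1/t$. Then $c$ is nonconstant and
\[
a-c=(a-p)+p^2+\frac{1+\varepsilon}2=\frac R{4t^2},\qquad
R=(t^2+1)^2-4t=(t-1)(t^3+t^2+3t-1).
\]
The cubic factor is irreducible, so $R$ has no repeated root. The point $w=\sqrt R/(2t)$
satisfies $f_c(w)=a$. We obtain $[6][2]$ for $\varepsilon=-1$ and $[6,2]$ for $\varepsilon=1$.

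\subsection{Graph 8(4)}\label{period4}
Take $a=t$ and $b=-1/t$, and define $c$ by the second equation of \eqref{four}. The third then
reads $(a^2-1)d^2=(a-b)(a+b+2)$. It is solved by
\[
d=\frac{\sqrt R}{t(t^2-1)},\qquad R=(t^2-1)(t^2+1)(t^2+2t-1).
\]
Here $4c=-s^2-3-4/s$ with $s=t-1/t$, so $c$ is nonconstant.

\subsection{Graphs 10(3,1,1) and 10(3,2)}
If $4c=-7-\tau(x)^2$, then
\begin{equation}\label{three}
-3-4c=\frac{A^2+4B^2}{B^2},\qquad 1-4c=\frac{A^2+8B^2}{B^2}.
\end{equation}
Take $x=t$ and $R=F(t)$. By Proposition \ref{cycles}, the graph $G(f_c,E)$ has a 3-cycle,
together with a 2-cycle if $m=1$ and two fixed points if $m=2$. As $F$ is positive, Lemma
\ref{spec} gives part (1) of Theorem \ref{B} for these two graphs.

Conversely, suppose that $G(f_c,K)$ contains one of them. Proposition \ref{cycles} and
\eqref{three} provide a point $(x,y)\in C(K)$, for $m=1$ or 2, with $x(x+1)(x^2+x+1)\ne0$. By
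Theorem \ref{imag}, $K$ is not an imaginary quadratic field. This completes the proof of
Theorem \ref{B}.\qed

\section{Computation of preperiodic points}\label{count}

\subsection{Connected components}
Let $K=\Q(r)$, where $r^2=d$ is a nonsquare integer. To avoid fractions, write $c=-n/q^2$ with
$q\in\Z$ and use the coordinate $u=qz$. Then $f_c$ becomes
\[
\varphi(u)=(u^2-n)/q .
\]
The preimages of $v$ are $\pm\sqrt{n+qv}$. By Proposition \ref{cycles}(1), the fixed points are
$q/2\pm\sqrt{\Delta_1}$ and, when $\Delta_2\neq0$, the points of period 2 are
$-q/2\pm\sqrt{\Delta_2}$, where
\[
\Delta=(\Delta_1,\Delta_2)=(n+q^2/4,\;n-3q^2/4).
\]

\begin{lem}\label{leaf}
Let $S\subset K$ be a finite set with $\varphi(S)\subseteq S=-S$, and call the elements of
$S\setminus\varphi(S)$ its \emph{leaves}. If $n+qv$ is a nonsquare in $K$ for every leaf $v$,
then $S$ is a union of connected components of $G(\varphi,K)$.
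\end{lem}

\begin{proof}
A leaf has no preimage in $K$. Any other element of $S$ is $\varphi(u)$ for some $u\in S$, and
its preimages $\pm u$ lie in $S$. So $S$ is closed under both images and preimages.
\end{proof}

Nonsquares are easy to recognize. A rational number $\alpha$ is a square in $K$ only if $\alpha$
or $d\alpha$ is a square in $\Q$. In general, if $\alpha=\beta^2$, then
\begin{equation}\label{test}
N\alpha=(N\beta)^2\qquad\text{and}\qquad \Tr\alpha+2N\beta=(\Tr\beta)^2 .
\end{equation}

\subsection{Application to quadratic fields}
For a graph $G=G(f_c,K)$, let $G_j$ be the union of the components whose cycle has length at
most $j$. Isomorphic graphs have isomorphic $G_j$.

\begin{lem}\label{tables}
The signatures in Table {\rm\ref{t1}} are those of $G_2$, and the signatures in Table
{\rm\ref{t2}} are those of $G_3$.
\end{lem}

\begin{proof}
Each row defines a set $S$, as explained in Appendix \ref{data}, and records $n+qv$ or its norm
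for every leaf $v$. The rational values shown are nonsquares in $K$. The norms shown are
nonsquares in $\Q$, except for four that equal 16. In those four cases the trace is 0, 4, or 16,
and adding $\pm8$ never gives a square, so \eqref{test} fails. Thus Lemma \ref{leaf} applies.
The values of $\Delta$ show that $S$ contains every point of period 1 or 2 in $K$.

It remains to exclude a second 3-cycle in Table \ref{t2}. There $-7-4c=\tau_0^2$ with
$\tau_0=-1/2$ or $7/6$, so $\tau_0\equiv2\pmod5$. The cubic $A+\tau_0B$ reduces to $x^3+3x^2-1$,
which has no root in $\F_5$. It is therefore irreducible over $\Q$ and has no root in $K$. Since
$A-\tau_0B$ has at most three roots, Proposition \ref{cycles}(2) allows at most three points of
period 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The row $c=-21/16$, $d=17$ of Table \ref{t1} displays 14 preperiodic points, and $\infty$ is a
fifteenth.

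The 33 rows of Table \ref{t1} have distinct signatures, except that $[8][2]$ occurs twice. For
$d=-7$ every vertex of that $G_2$ reaches a fixed point within three steps, whereas for $d=17$
the vertex 3 needs four. So the 33 graphs have pairwise nonisomorphic $G_2$. The nine graphs of
Table \ref{t2} have pairwise nonisomorphic $G_3$.

We add four graphs, all with $q=12$ and $c\in\Q$. Since $\varphi$ commutes with $r\mapsto-r$, a
path from a point to its conjugate is half of a cycle.
\[
\begin{array}{cccccl}
&c&n&d&\Delta&\text{half of a cycle}\\ \hline
\text{(a)}&-31/48&93&-15&(129,-15)&-12-r\to3+2r\to-12+r\\
\text{(b)}&-95/48&285&105&(321,177)&12+r\to-3+2r\to12-r\\
\text{(c)}&-209/72&418&70&(454,310)&18+r\to-2+3r\to18-r\\
\text{(d)}&-71/48&213&33&(249,105)&-12+r\to-3-2r\to-6+r\to-12-r
\end{array}
\]
\begin{enumerate}
\item[(a)] There is a 4-cycle and no fixed point. The 2-cycle $-6\pm r$ has leaves $6\pm r$, for
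which $n+qv$ has the nonsquare norm 29385. So $G_2$ has signature $[2,2]$.
\item[(b)] Here $G_2$ is empty. Since $\varphi(6+r)=-(12-r)$, some vertex needs two steps to
reach a 4-cycle.
\item[(c)] Here $G_2$ is empty. The cubic of Proposition \ref{cycles}(3) is
$(s-\frac83)(s^2+\frac83s-\frac32)$. Its quadratic factor has discriminant $118/9$, so there is
just one 4-cycle in $K$. The leaves $-18\pm r$ and $2\pm3r$ give the nonsquare norms 30724 and
104644. So no vertex needs two steps to reach a 4-cycle.
\item[(d)] Here $G_2$ is empty but $G$ is not. The cubic of Proposition \ref{cycles}(3) reduces
modulo 7 to $s^3-3$, which is irreducible. So there is no 4-cycle in $K$.
\end{enumerate}
These four graphs are thus pairwise nonisomorphic. Their values of $-7-4c$ are $-53/12$,
$11/12$, $83/18$, and $-13/12$, each a nonsquare in the respective field. So they have no
3-cycle, and they differ from the graphs of Table \ref{t2}.

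We now have 13 distinct graphs to compare with Table \ref{t1}. In each of them $G_2$ is empty or
has signature $[2][2]$ or $[2,2]$. The only possible matches are therefore the three rows with
$c=1$. These have no 3-cycle, because $-11$ is not a square in their fields. They have no
4-cycle, because $s^3+7s+4\equiv s^3-3\pmod7$. That leaves only a match between (d) and
$G(f_1,\Q(\sqrt{11}))$, and the latter graph is empty since $z^2+1>z$ on $\R$. Hence there are at
least $33+13=46$ graphs. The point $\infty$ only adds an isolated loop to each, so the count is
the same if it is included.
\end{proof}

\appendix
\section{Representative data}\label{data}

Each block below concerns one value of $c$, and each row one field $K=\Q(r)$ with $r^2=d$. Arrows
show the action of $\varphi(u)=(u^2-n)/q$, and $\circlearrowleft$ marks a fixed point. The set $S$
of a row consists of the numbers in its second column, their negatives, and, when $c\in\Q$, the
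conjugates of all these.

A row with $d=11$ involves only rational points. \emph{These points belong also to every other row
of the same block}, and its leaves remain leaves there unless a new arrow ends at them.

In the third column, $v:\alpha$ means that $v$ is a leaf with $n+qv=\alpha$. The symbol $\nm N$
stands for an irrational element of norm $N$. When $c\in\Q$, only one leaf of each conjugate pair
is listed.

{\small\renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{4pt}
\begin{longtable}{rlll}
\caption{Thirty-three graphs distinguished by $G_2$.}\label{t1}\\
$d$&Arrows&Leaves&Signature\\
\endfirsthead
$d$&Arrows&Leaves&Signature\\
\endhead
\blk{1}{2}{-4}{\Delta=(-3,-7)}
$11$&none&none&empty\\
$-3$&$1+r\fix$&$-1-r:\nm{48}$&$[2][2]$\\
$-7$&$-1+r\two-1-r$&$1+r:\nm{32}$&$[2,2]$\\
\blk{1/4}{2}{-1}{\Delta=(0,-4)}
$11$&$1\fix$&$-1:-3$&$[2]$\\
$-3$&$r\to-1$&$r:\nm{13}$&$[4]$\\
$-1$&$-1+2r\two-1-2r$&$1+2r:\nm{17}$&$[2][2,2]$\\
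\blk{0}{2}{0}{\Delta=(1,-3)}
$11$&$0\fix,\ \ 2\fix$&$-2:-4$&$[2][1]$\\
$-1$&$2r\to-2$&$2r:\nm{16}$&$[4][1]$\\
$-3$&$-1+r\two-1-r$&$1+r:\nm{16}$&$[2][1][2,2]$\\
\blk{-1}{2}{4}{\Delta=(5,1)}
$11$&$0\two-2$&$2:8$&$[2,1]$\\
$2$&$2r\to2$&$2r:\nm{-16}$&$[4,1]$\\
$5$&$1+r\fix$&$-1-r:\nm{-16}$&$[2][2][2,1]$\\
\blk{-2}{2}{8}{\Delta=(9,5)}
$11$&$0\to-4\to4\fix,\ \ -2\fix$&$0:8;\ \ 2:12$&$[3][2]$\\
$2$&$2r\to0$&$2r:\nm{32}$&$[5][2]$\\
$3$&$2r\to2$&$2r:\nm{16}$&$[4][3]$\\
$5$&$-1+r\two-1-r$&$1+r:\nm{80}$&$[3][2][2,2]$\\
\blk{-5/16}{4}{5}{\Delta=(9,-7)}
$11$&$3\to1\to-1\fix,\ \ 5\fix$&$3:17;\ \ -3:-7;\ \ -5:-15$&$[4][2]$\\
$-15$&$r\to-5$&$r:\nm{265}$&$[4][4]$\\
$17$&$r\to3$&$r:\nm{-247}$&$[6][2]$\\
$-7$&$r\to-3,\ \ -2+r\two-2-r$&$r:\nm{137};\ \ 2+r:\nm{281}$&$[6][2][2,2]$\\
\blk{-13/16}{4}{13}{\Delta=(17,1)}
$11$&$5\to3\to-1\two-3$&$1:17;\ \ 5:33;\ \ -5:-7$&$[4,2]$\\
$-7$&$r\to-5$&$r:\nm{281}$&$[6,2]$\\
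$17$&$r\to1,\ \ 2+r\fix$&$r:\nm{-103};\ \ -2-r:\nm{-247}$&$[2][2][4,4]$\\
\blk{-21/16}{4}{21}{\Delta=(25,9)}
$11$&$7\fix,\ \ -3\fix,\ \ 1\two-5$&$-7:-7;\ \ 3:33;\ \ -1:17;\ \ 5:41$&$[2][2][2,2]$\\
$-7$&$r\to-7$&$r:\nm{553}$&$[4][2][2,2]$\\
$41$&$r\to5$&$r:\nm{-215}$&$[2][2][4,2]$\\
$17$&$2+r\to r\to-1$&$2+r:\nm{569};\ \ -2-r:\nm{-103}$&$[2][2][8,2]$\\
\blk{3/16}{4}{-3}{\Delta=(1,-15)}
$-7$&$2+r\to r\to-1\to1\fix,\ \ 3\fix$&$-3:-15;\ \ 2+r:\nm{137};\ \ -2-r:\nm{233}$&$[8][2]$\\
\blk{-5/12}{6}{15}{\Delta=(24,-12)}
$-3$&$6+r\to3+2r\to-3+2r\two-3-2r$&$6+r:\nm{2709};\ \ -6-r:\nm{549}$&$[4,4]$\\
\blk{-15/8}{4}{30}{\Delta=(34,18)}
$2$&$2+r\to-6+r\to2-3r$&$2+r:\nm{1412};\ \ -2-r:\nm{452};$&$[6,6]$\\*
&$\qquad\to-2-3r\two-2+3r$&$6+r:\nm{2884}$&\\
\blk{r}{2}{-4r}{\Delta_1=\nm{17}}
$-1$&$0\to2r\to-2+2r\two-2r$&$0:\nm{16};\ \ 2-2r:\nm{80}$&$[3,2]$\\
\blk{-(17+4r)/16}{4}{17+4r}{\Delta_2=\nm{-247}}
$17$&$3\to-2-r\to1\to-4-r$&$3:\nm{569};\ \ -3:\nm{-247};\ \ -1:\nm{-103};$&$[8][2]$\\*
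&$\qquad\to4+r\fix,\ \ -r\fix$&$2+r:\nm{-463};\ \ r:\nm{-799}$&\\
\blk{-(9+4r)/16}{4}{9+4r}{\Delta_1=\nm{281}}
$-7$&$1\to-2-r\to-3\to-r$&$1:\nm{281};\ \ -1:\nm{137};\ \ 3:\nm{553};$&$[8,2]$\\*
&$\qquad\to-4-r\two r$&$2+r:\nm{737};\ \ 4+r:\nm{1073}$&\\
\hline
\end{longtable}

\begin{longtable}{rlll}
\caption{Nine graphs with a 3-cycle, distinguished by $G_3$.}\label{t2}\\
$d$&Arrows&Leaves&Signature\\
\endfirsthead
$d$&Arrows&Leaves&Signature\\
\endhead
\blk{-29/16}{4}{29}{\Delta=(33,17)}
$11$&$3\to-5\to-1\to-7\to5\to-1$&$1:33;\ \ 7:57;\ \ 3:41;\ \ -3:17$&$[4,2,2]$\\
$41$&$r\to3$&$r:\nm{185}$&$[6,2,2]$\\
$57$&$r\to7$&$r:\nm{-71}$&$[4,2,4]$\\
$33$&$r\to1,\ \ 2+r\fix$&$r:\nm{313};\ \ -2-r:\nm{-87}$&$[2][2][4,4,2]$\\
$17$&$r\to-3,\ \ -2+r\two-2-r$&$r:\nm{569};\ \ 2+r:\nm{1097}$&$[2,2][6,2,2]$\\
\blk{-301/144}{12}{301}{\Delta=(337,193)}
$11$&$5\to-23\to19\to5$&$-5:241;\ \ 23:577;\ \ -19:73$&$[2,2,2]$\\
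$73$&$3+2r\to r\to-19$&$3+2r:\nm{71521};\ \ -3-2r:\nm{28177}$&$[8,2,2]$\\
$337$&$6+r\fix$&$-6-r:\nm{3913}$&$[2][2][2,2,2]$\\
$193$&$-6+r\two-6-r$&$6+r:\nm{111337}$&$[2,2][2,2,2]$\\
\hline
\end{longtable}}

\end{document}
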